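\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{6D SCFTs and the Origin of 5D Orbifold Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every 5D superconformal field theory (SCFT) engineered by M-theory on an orbifold $\C^3/\Gamma$, with $\Gamma$ a finite subgroup of $SU(3)$, descends from a 6D SCFT on a circle by integrating out BPS particles and strings. Geometrically, each such singularity is a point on a crepant partial resolution of a Weierstrass model of the kind that engineers 6D SCFTs in F-theory. The partial resolution cannot be omitted: of the roughly $\ell/6$ isolated orbifolds of prime order $\ell$, only a bounded number appear in a direct circle reduction. We also construct a 6D parent for every canonical singularity with a volume-preserving $\C^*$ action, and for its quotients by finite groups normalizing that action. This covers the infinite families of 5D trinions and tetraons of type D, and all but finitely many untwisted orbifolds of the conifold.
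\end{abstract}

\tableofcontents

\section{Introduction}

Most of what is known about interacting SCFTs in five and six dimensions comes from string theory. In six dimensions, F-theory has produced a classification \cite{HMV,HMRV}. In five dimensions, fixed points arise from M-theory on canonical threefold singularities \cite{MS,IMS,XY}, and no comparable list exists. It is therefore important to know which 5D theories can be reached from six dimensions.

Del Zotto, Heckman and Morrison \cite{DHM} showed that the direct reduction of a $(1,0)$ SCFT on a circle gives between one and four decoupled 5D SCFTs. These constituents sit at singular points of a Weierstrass model over an orbifold of $\C^2$. They went on to ask whether every 5D SCFT arises from a deformation of such a reduction. As the main difficulty they pointed to the orbifolds $\C^3/\Gamma$, for which no embedding in a suitable elliptic threefold was apparent, and they asked for either a counterexample or a method of embedding.

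The question became a conjecture in \cite{JKKV}, where the flows from six dimensions integrate out BPS particles only. Bhardwaj \cite{Bh} found counterexamples to that version. He proposed that BPS strings should be integrated out as well, which means that compact divisors may be decompactified (see also \cite{ASW}).

Several classes of examples are understood. Every toric diagram fits inside that of a $T_N$ theory, whose 6D uplift is known \cite{Zafrir,HKLY}. The theories of 5D conformal matter \cite{CM} are reached from 6D conformal matter by circle reduction and Higgsing \cite{BDDGS}. For non-abelian orbifolds the closest earlier work is that of Tian and Wang \cite{TW}. They observed that for certain groups, including $\Delta(3n^2)$ and several exceptional ones, $\C^3/\Gamma$ is itself a hypersurface in Weierstrass form, and they studied the resulting 6D theories. A general orbifold, however, is not even a complete intersection.

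In this paper we answer the question for all orbifolds. We say that a singularity has a \emph{6D parent} if it occurs at a point of a projective crepant partial resolution of the Weierstrass model of a 6D SCFT. The precise definition is in section \ref{sec:parents}. Our results are the following.

\begin{itemize}
\item[(A)] \emph{For every finite subgroup $\Gamma\subset SU(3)$, the singularity $\C^3/\Gamma$ has a 6D parent.}

\item[(B)] \emph{Let $Y$ be an affine canonical threefold with volume form $\Omega$, and with a non-trivial algebraic $\C^*$ action that preserves $\Omega$ and fixes a point $P$. Let $\Gamma$ be a finite group of automorphisms, possibly trivial, that preserves $\Omega$, fixes $P$ and normalizes the $\C^*$. Then $(Y/\Gamma,P)$ has a 6D parent. If $\Gamma$ commutes with the $\C^*$, the parent can be taken to be a quiver of $\su(n)$ algebras on an ADE configuration of $-2$ curves.}

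\item[(C)] \emph{For a prime $\ell\geq7$ there are at least $(\ell-2)/6$ isolated singularities $\C^3/\Z_\ell$. At most $570$ of them occur among the constituents of the direct reductions studied in \cite{DHM}.}
\end{itemize}

Thus the one to four constituents miss almost all isolated orbifolds of large prime order, but a further motion in K\"ahler moduli space reaches every orbifold. All our parents have a section, and no twist around the circle is used. Statement (B) also applies to the families of trinions and tetraons in \cite{Trinions}, whose 6D origin was left open there.

The method is to replace the search for an embedding by a search for functions. It suffices to map the singularity birationally to a canonical Weierstrass model in a way that preserves the volume form. The minimal model program then completes this map to a crepant partial resolution without disturbing the singularity.

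Our proofs are geometric, and we take the usual dictionary between geometry and field theory as given. The parent may have much larger rank than the 5D theory. So (A) establishes Conjecture 1 of \cite{Bh} for orbifolds, but we make no claim about Conjecture 2 there, which asks that the rank drop by at most one.

The paper is arranged as follows. Section \ref{sec:review} defines 6D parents and proves (C). Section \ref{sec:criterion} gives a criterion for a parent to exist. We use it to prove (B) in section \ref{sec:torus} and (A) in section \ref{sec:orbifolds}. Section \ref{sec:examples} contains examples and section \ref{sec:conc} our conclusions. The step that uses the minimal model program is carried out in Appendix \ref{app}.

\section{5D SCFTs from 6D Models}\label{sec:review}

\subsection{Canonical Singularities}

By a volume form on a normal threefold we mean a holomorphic three-form $\Omega$ without zeros on the smooth locus. The threefold is canonical when $\Omega$ pulls back to a holomorphic form on a resolution \cite{Reid,KM}. We use two standard consequences.

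First, a meromorphic top form on a manifold is locally square integrable exactly when it is holomorphic. A normal threefold with a volume form is therefore canonical if and only if its compact subsets have finite volume for the measure $|\Omega\wedge\overline\Omega|$.

Second, a non-trivial automorphism of finite order that preserves $\Omega$ cannot fix a divisor pointwise. Indeed, at a smooth point of that divisor its eigenvalues would be $(1,1,\epsilon)$, and preservation of $\Omega$ forces $\epsilon=1$. Hence the quotient of a canonical threefold by a finite group preserving $\Omega$ again has a volume form, and is again canonical.

\subsection{6D Parents}\label{sec:parents}

We follow the description of 6D SCFTs in \cite{DHM,MV}. Let $f$ and $g$ be holomorphic near the origin of $\C^2_{s,t}$, with $4f^3+27g^2\not\equiv0$. Let $\hW$ be the projective closure, fiber by fiber, of
\begin{equation}
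\hW^\circ:\quad y^2=x^3+f(s,t)x+g(s,t),\qquad \Omega=\frac{ds\wedge dt\wedge dx}{y}.
\end{equation}
The threefold $\hW$ is smooth along its zero section $\hW\setminus\hW^\circ$. Each fiber has at most one singular point and the general fiber is smooth. So $\hW$ is a hypersurface with singular locus of dimension at most one, and is normal.

We say that a finite group $H\subset U(2)$ acts on the model if
\begin{equation}\label{rule}
\gamma^*(x,y,f,g)=\big((\det\gamma)^2x,\ (\det\gamma)^3y,\ (\det\gamma)^4f,\ (\det\gamma)^6g\big),\qquad \gamma\in H,
\end{equation}
where $\gamma^*(ds\wedge dt)=(\det\gamma)\,ds\wedge dt$. Such an action preserves $\Omega$.

A \emph{6D model} is a canonical threefold $W=\hW/G$, where $G$ acts as in (\ref{rule}) and acts freely on $\C^2\setminus\{0\}$. We shrink the base around the origin whenever convenient. F-theory on $W$ gives a 6D SCFT. Its tensor branch is found by resolving the base and then blowing up the points where $(f,g)$ vanish to order at least $(4,6)$ \cite{HMV}. As usual, we allow $\mathbb{Q}$-factorial terminal points to remain after the fibers are resolved \cite{AGW}.

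We call $W$ a \emph{parent} of the singularity $(X,P)$ if there are a projective crepant bimeromorphic morphism $W'\to W$, with $W'$ normal, and a point $p\in W'$ over the origin of the base, such that
\begin{equation}
(W',p)\cong(X,P)
\end{equation}
as analytic germs.

This is the geometric form of the flows considered in \cite{Bh}. A maximal crepant resolution $\widetilde W\to W'$ is related by flops to the resolved tensor branch, so it describes a chamber of the 6D theory on a circle. Let $L$ be the pullback of a relatively ample class on $W'$, and follow the K\"ahler classes $J+\lambda L$ as $\lambda\to\infty$. Every curve not contracted in $W'$, including the elliptic fiber, acquires infinite area. What remains near $p$ is M-theory on $X$, with the finite K\"ahler parameters supplied by $J$.

If $X$ has positive rank, its parent has at least one tensor multiplet. Otherwise the base would be smooth with no $(4,6)$ point. Then $W$ would have only compound du Val singularities, and would admit no compact crepant divisor.

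\subsection{Direct Reduction}

The constituents of \cite{DHM} are the points of $W$ itself. We now prove (C), which shows that they are not enough.

Suppose that $(W,w)$ is an isolated singularity $\C^3/\Z_\ell$, with $\ell\geq7$ prime. Let $\hat w\in\hW$ be a preimage of $w$. The map $(\hW,\hat w)\to(W,w)$ is unramified in codimension one. By purity it is unramified over the punctured neighborhood of $w$, whose fundamental group is $\Z_\ell$. The stabilizer of $\hat w$ is thus trivial or $\Z_\ell$. It cannot be trivial, because an isolated threefold hypersurface singularity has a simply connected link \cite{Milnor}. So the stabilizer is $\Z_\ell$, the point $\hat w$ lies over the origin, and $\hW$ is smooth there.

Let $\alpha,\beta\not\equiv0$ be the weights of $\Z_\ell$ on $s,t$. Since $\hW$ is canonical, $f$ vanishes at the origin to order at most $7$ or $g$ to order at most $11$. Otherwise, for the weights $(1,1,4,6)$ on $(s,t,x,y)$, the equation would have weighted order equal to the sum of the weights, which violates Reid's condition for a canonical hypersurface \cite{Reid}. By (\ref{rule}), a monomial $s^it^j$ of lowest degree then gives
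\begin{equation}
\begin{aligned}
(i-4)\alpha+(j-4)\beta&\equiv0\pmod\ell,& i+j&\leq7,\\
\text{or}\qquad (i-6)\alpha+(j-6)\beta&\equiv0\pmod\ell,& i+j&\leq11.
\end{aligned}
\end{equation}
Each of these $36+78=114$ relations is non-trivial modulo $\ell$, and so determines the ratio $\alpha:\beta$.

If $\alpha+\beta\equiv0$, the central fiber is fixed pointwise and the singularity is not isolated. Otherwise the only possible fixed points are the point at infinity and the point $x=y=0$. At the first, the tangent weights are $(\alpha,\beta,-\alpha-\beta)$. At the second they are three of the four numbers $\alpha,\beta,2(\alpha+\beta),3(\alpha+\beta)$. This leaves at most $5\cdot114=570$ singularities.

On the other hand, the weights $(1,k,-1-k)$ with $k\not\equiv0,-1$ all give isolated singularities. Two of these are isomorphic only if the groups are conjugate \cite{Prill}, so each arises from at most six values of $k$. This proves (C).

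\section{Weierstrass Models and Partial Resolutions}\label{sec:criterion}

The quotients that we will meet often act with reflections on the base, so they are not 6D models as they stand. We first remove this difficulty and then state our criterion.

\subsection{Quotients with Reflections}\label{sec:reflections}

Let $\hW$ be canonical, and let a finite group $H\subset U(2)$ act by (\ref{rule}). We claim that there is a 6D model $W$ over $\C^2/H$ and a bimeromorphic map
\begin{equation}\label{toW}
\hW/H\dashrightarrow W
\end{equation}
over the base, which preserves $\Omega$ and is holomorphic away from the zero section.

Let $R\subset H$ be the normal subgroup generated by reflections. Then $\C^2/R\cong\C^2$. We can choose coordinates $s',t'$ on this quotient on which $G=H/R$ acts linearly. This action contains no reflections \cite{Prill}, so it is free away from the origin.

Let $j=\partial(s',t')/\partial(s,t)$. If $\gamma\in H$ has image $\bar\gamma\in G$, then $\gamma^*j=(\det\bar\gamma/\det\gamma)\,j$. The functions
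\begin{equation}\label{rescale}
x'=j^2x,\qquad y'=j^3y,\qquad f'=j^4f,\qquad g'=j^6g
\end{equation}
are therefore $R$-invariant, and obey (\ref{rule}) for $G$. They define a Weierstrass model $\hW'$ over $\C^2_{s',t'}$ and a holomorphic map $\hW^\circ/R\to\hW'$, under which
\begin{equation}
\frac{ds'\wedge dt'\wedge dx'}{y'}=\frac{ds\wedge dt\wedge dx}{y}.
\end{equation}

Over the locus $j\neq0$ this map extends to an isomorphism of elliptic fibrations $\hW/R\cong\hW'$. The two threefolds thus have the same volume over any compact subset of the base. That volume is finite, because $\hW$ is canonical and proper over its base. Hence $\hW'$ is canonical, and $W=\hW'/G$ is the required 6D model.

\subsection{A Criterion for a Parent}\label{sec:crit}

Our criterion is the following.

\begin{quote}
\emph{Let $\hW$ be canonical, with a finite group $H$ acting by (\ref{rule}). Let $V\to\hW/H$ be a projective bimeromorphic morphism. Let $p\in V$ lie over the origin of the base, but not over the zero section. If $V$ is normal at $p$ and $\Omega$ pulls back to a volume form near $p$, then $(V,p)$ has a 6D parent with base $\C^2/H$.}
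\end{quote}

Nothing is assumed about $V$ away from $p$. It may be non-normal there, and $\Omega$ may vanish along some of its divisors.

To prove the criterion, compose $V\to\hW/H$ with (\ref{toW}) and replace $V$ by the closure of the graph. This does not change $V$ near $p$, and it gives a projective bimeromorphic morphism $V\to W$. Appendix \ref{app} shows that a neighborhood of $p$ is then an open subset of a projective crepant partial resolution of $W$, as required.

In particular, let $X\to\hW^\circ/H$ be a birational morphism of normal affine varieties, for which $\Omega$ pulls back to a volume form. Then every point of $X$ over the origin of the base has a parent. Indeed, we can embed $X$ as a closed subvariety of $(\hW^\circ/H)\times\C^N$, and take for $V$ its closure in $(\hW/H)\times\mathbb{P}^N$.

\section{Singularities with a $\C^*$ Action}\label{sec:torus}

We now prove (B). The guiding picture is the reduction of M-theory along the circle action, which gives D6-branes on an ADE surface \cite{CDS,CV}. We will add branes until the singularity appears in a partial resolution, and then close the $\C^*$ fibers into elliptic curves. An element of $\Gamma$ that inverts the circle acts as an orientifold, as in Sen's limit \cite{Sen}.

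The elements of $\Gamma$ that commute with $\C^*$ form a subgroup of index at most two. We replace $Y$ by its quotient by this subgroup, and divide $\C^*$ by the kernel of its action. We may thus assume that $\C^*$ acts faithfully, and that $\Gamma$ is either trivial or generated by an involution $\iota$ which inverts $\C^*$.

\subsection{The Base}

Decompose the coordinate ring of $Y$ by weight, $\cA=\bigoplus_k\cA_k$. We first show that weights of both signs occur.

Suppose that all weights are non-negative; the other sign is treated in the same way. Choose homogeneous generators $F_i$ of $\cA$ vanishing at $P$. The set where all $|F_i|<1$ has finite, positive volume. As $\lambda\to0$, its images under $\lambda\in\C^*$ decrease to a subset of a proper subvariety, so their volumes tend to zero. This contradicts the invariance of $\Omega$.

The weights that occur are closed under addition, include both signs, and generate $\Z$. They therefore fill out $\Z$. Choose non-zero $u_0\in\cA_1$ and $v_0\in\cA_{-1}$, taking $v_0=\iota^*u_0$ if $\iota$ is present. Set $h=u_0v_0$, which is $\iota$-invariant and vanishes at $P$. Then
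\begin{equation}\label{localize}
\cA[h^{-1}]=\cA_0[h^{-1}][u_0,u_0^{-1}].
\end{equation}
It follows that $B=\Spec\cA_0$ is a normal surface, and that
\begin{equation}\label{split}
\Omega=\Omega_B\wedge\frac{du_0}{u_0}
\end{equation}
for a rational two-form $\Omega_B$ on $B$.

We claim that $\Omega_B$ has no zero or pole along any irreducible curve $C\subset B$. Since $Y\to B$ is surjective, some prime divisor $D\subset Y$ dominates $C$, and $D$ is preserved by $\C^*$. No non-trivial element of finite order fixes $D$ pointwise. So $\C^*$ acts faithfully on $D$, and there is a rational function $w$ of weight one with neither a zero nor a pole along $D$.

The ideal of $D$ is homogeneous, so $D$ has a homogeneous local equation at its generic point. Multiplying by a power of $w$ gives such an equation $\pi$ of weight zero. This is a rational function on $B$, and it must vanish to first order along $C$. Let $\rho$ be a function on $B$ that is non-constant on $C$. Then $(\pi,\rho)$ are coordinates at a general point of $C$, and $(\pi,\rho,w)$ are coordinates at a general point of $D$. Since $w/u_0$ is a rational function on $B$, equation (\ref{split}) gives $\Omega=\Omega_B\wedge dw/w$. Hence $\ord_C\Omega_B=\ord_D\Omega=0$, as claimed.

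Canonical singularities are rational, and a quotient of a variety with rational singularities by a reductive group has rational singularities \cite{Boutot}. So $B$ has rational singularities and trivial canonical sheaf, which means that it is smooth or du Val at each point. At the image $b_0$ of $P$ we therefore have
\begin{equation}
(B,b_0)\cong(\C^2,0)/G_0,\qquad G_0\subset SU(2).
\end{equation}

If $\iota$ is present, it exchanges $u_0$ with $h/u_0$, so $\iota^*\Omega_B=-\Omega_B$ by (\ref{split}). Let $H$ be the group of all lifts to $(\C^2,0)$ of elements of $\Gamma$. It is finite, so we can choose coordinates in which it acts linearly. Elements of $G_0$ have determinant $1$, and lifts of $\iota$ have determinant $-1$.

\subsection{The Elliptic Fibration}

Set
\begin{equation}
u=hu_0,\qquad v=hv_0,\qquad q=h^3,
\end{equation}
and let $W_0\subset B\times\C^2$ be the hypersurface $uv=q$. By (\ref{localize}), the map $Y\to W_0$ is birational. By (\ref{split}), it pulls the volume form $\Omega_B\wedge du/u$ of $W_0$ back to $\Omega$.

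The extra factors of $h$ let us describe $Y$ by a blowup whose center lies in the locus $u=v=0$. By (\ref{localize}), we can write a finite set of generators of $\cA$ as $F_i/h^N$, with $N\geq1$ and $F_i$ regular on $W_0$. If $\iota$ is present, we add the $\iota^*F_i$ to the list. Consider the ideal
\begin{equation}
\mathcal{J}=(h^N,\ u^N,\ v^N,\ F_1,F_2,\dots).
\end{equation}
It is $\Gamma$-invariant, and its zero set lies in $\{u=v=h=0\}$. The ratios $u^N/h^N=u_0^N$ and $v^N/h^N=v_0^N$ belong to $\cA$. So the chart of the blowup of $\mathcal{J}$ on which $h^N$ is a generator is exactly $Y$.

Now pull $q$ back to $\C^2$, and consider the elliptic fibration
\begin{equation}\label{tate}
\hW:\quad y^2=x^3+x^2-q(s,t).
\end{equation}
The group $H$ acts by $(x,y)\mapsto(x,(\det\gamma)y)$. This agrees with (\ref{rule}) after a constant shift of $x$. Over a small neighborhood of the origin, $\hW$ can be singular only where $x=y=0$. Near that locus the functions
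\begin{equation}\label{uv}
u=x\sqrt{1+x}+y,\qquad v=x\sqrt{1+x}-y
\end{equation}
turn (\ref{tate}) into $uv=q(s,t)$. These singularities are compound du Val, so $\hW$ is canonical.

The change of variables (\ref{uv}) identifies a neighborhood of $\{x=y=0\}$ in $\hW/G_0$ with a neighborhood of $\{u=v=0\}$ in $W_0$. It is compatible with $\iota$, and it matches the two volume forms up to a unit. Since $\mathcal{J}$ is trivial away from $\{u=v=0\}$, it defines a coherent ideal sheaf on all of $\hW/G_0$.

Blow up this ideal sheaf and divide by $\Gamma$. The result is a projective bimeromorphic morphism $V\to\hW/H$, with a point $p$ over $x=y=0$ at which $(V,p)\cong(Y/\Gamma,P)$. The form $\Omega$ pulls back to a volume form near $p$. The criterion of section \ref{sec:crit} now provides a parent.

When $\iota$ is absent, the parent is $\hW/G_0$ itself. The minimal resolution of $B$ has an ADE configuration of $-2$ curves $C_i$, which is empty if $B$ is smooth. The function $f$ is a unit, so no further blowups of the base are needed. Over $C_i$ there is a split $I_{n_i}$ fiber with $n_i=\ord_{C_i}q$, giving the gauge algebra $\su(n_i)$. The divisor of $q$ has zero intersection with $C_i$, so
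\begin{equation}\label{balance}
2n_i=\sum_{C_j\text{ meeting }C_i}n_j+k_i,
\end{equation}
where $k_i$ is the intersection of $C_i$ with the non-compact part of that divisor. This is the anomaly cancellation condition for the quiver. The proof of (B) is complete.

\section{Orbifolds of $\C^3$}\label{sec:orbifolds}

We turn to (A). A finite subgroup $\Gamma\subset SU(3)$ is reducible, irreducible and imprimitive, or primitive. In the standard list \cite{YY} these are the types A--B, C--D and E--L respectively. We write $z_1,z_2,z_3$ for the coordinates of $\C^3$, and we are free to conjugate $\Gamma$ in $GL(3,\C)$.

\subsection{Reducible Groups}

A reducible group consists of block matrices $(\gamma,\det\gamma^{-1})$ with $\gamma\in U(2)$. It commutes with the volume-preserving action
\begin{equation}
(z_1,z_2,z_3)\mapsto(\lambda z_1,\lambda z_2,\lambda^{-2}z_3).
\end{equation}
Statement (B) with $Y=\C^3$ therefore gives a parent.

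The base can be read off directly. The polynomials of weight zero are the even polynomials in $(s,t)=\sqrt{z_3}\,(z_1,z_2)$, on which $\Gamma$ acts through $\pm\gamma/\sqrt{\det\gamma}$. So the base is $\C^2/G$, where $G\subset SU(2)$ is the binary lift of the image of $\Gamma$ in $PU(2)=SO(3)$. The parent is an $\su(n)$ quiver on the Dynkin diagram of $G$.

\subsection{Normal Subgroups in Weierstrass Form}\label{sec:normal}

An irreducible group commutes only with scalars, so a different argument is needed. Suppose that $\Gamma$ has a normal subgroup $N$ with
\begin{equation}\label{Nform}
\C[z_1,z_2,z_3]^N=\C[s,t,x,y]/(y^2-x^3-f(s,t)x-g(s,t)).
\end{equation}
Suppose also that $s,t$ are homogeneous of positive degree, and that $\Gamma$ preserves their linear span. We claim that $\C^3/\Gamma$ then has a parent.

The affine model $\hW^\circ=\C^3/N$ is canonical. In particular it is normal, so its general fiber is smooth. Its form $\Omega$ pulls back to a nowhere vanishing polynomial three-form on $\C^3$. This is a constant multiple of $dz_1\wedge dz_2\wedge dz_3$, so $H=\Gamma/N$ preserves $\Omega$.

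Each $\gamma\in H$ maps fibers to fibers. A general fiber is an elliptic curve with only its origin removed, so these maps are isomorphisms of elliptic curves. They therefore take the form $\gamma^*x=\lambda^2x$ and $\gamma^*y=\lambda^3y$, with $\lambda$ a rational function of $s,t$. Invariance of $\Omega$ forces $\lambda$ to be the determinant of $\gamma$ on the span of $s$ and $t$. Thus $H$ acts faithfully on the base, and it acts on the model by (\ref{rule}). Since $\C^3/\Gamma=\hW^\circ/H$, the criterion applies with $V=\hW/H$.

The basic example is $\Delta(3n^2)$, as noted in \cite{TW}. This group is generated by the cyclic permutation $\sigma$ of the coordinates and by the group $\Lambda_n\cong\Z_n\times\Z_n$ of diagonal matrices in $SU(3)$ whose entries are $n$-th roots of unity. Put $a=z_1z_2z_3$ and $X_i=z_i^n$. Then $\C^3/\Lambda_n$ is
\begin{equation}
Z_n:\quad X_1X_2X_3=a^n.
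\end{equation}
The invariants of $\sigma$ are generated by $a$ together with
\begin{equation}
b=X_1+X_2+X_3,\qquad c=X_1X_2+X_2X_3+X_3X_1,\qquad \delta=\prod_{i<j}(X_i-X_j).
\end{equation}
The relation among them is the formula for the discriminant of a cubic:
\begin{equation}\label{delta}
Z_n/\sigma:\quad \delta^2=-4c^3+b^2c^2+18a^nbc-4a^nb^3-27a^{2n}.
\end{equation}
After rescaling and shifting $c$, this has the form (\ref{Nform}) with $(s,t)=(a,b)$.

\subsection{Imprimitive Groups}

An irreducible imprimitive group consists of monomial matrices. If $\Gamma_0$ is its diagonal subgroup, then $\Gamma/\Gamma_0$ is $\Z_3$ or $S_3$. Any element lying over a three-cycle can be brought to the form $\sigma$ by a diagonal change of basis.

Let $M=\Z^3/\Z(1,1,1)$ be the lattice of Laurent monomials modulo powers of $a$. On $M$ we have $1+\sigma+\sigma^2=0$, and $M$ is a free module of rank one over the Eisenstein integers $\Z[\sigma]$. The $\Gamma_0$-invariant monomials form a submodule $M_0$ of finite index. Since $\Z[\sigma]$ is a principal ideal domain, $M_0$ has a single generator $m$.

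\subsubsection*{The case $\Gamma/\Gamma_0=\Z_3$}

Let $X_1$ be the monomial in the class $m$ that has non-negative exponents and is not divisible by $a$. Let $d$ be its degree, and let $X_2,X_3$ be its images under $\sigma$ and $\sigma^2$. Then $X_1X_2X_3=a^d$, so we obtain a $\sigma$-equivariant morphism
\begin{equation}
\C^3/\Gamma_0\longrightarrow Z_d.
\end{equation}

The classes $m$ and $\sigma m$ form a $\Z$-basis of $M_0$. Hence $a,X_1,X_2$ generate all the $\Gamma_0$-invariant Laurent monomials, and the morphism is birational. The volume form of $Z_d$ pulls back to
\begin{equation}
da\wedge\frac{dX_1}{X_1}\wedge\frac{dX_2}{X_2}=\pm|\Gamma_0|\,dz_1\wedge dz_2\wedge dz_3,
\end{equation}
where the constant is the determinant of the matrix of exponents.

Dividing by $\sigma$ gives a birational morphism from $\C^3/\Gamma$ to the canonical Weierstrass model (\ref{delta}) with $n=d$. It preserves the volume form up to a constant, so the criterion provides a parent.

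\subsubsection*{The case $\Gamma/\Gamma_0=S_3$}

The transpositions act on the hexagonal lattice $M$ by reflections, and they preserve $M_0$. They therefore permute its six shortest vectors $\pm\sigma^im$. After composing a transposition with a power of $\sigma$, we find one that sends $m$ to $\pm m$. If the sign is positive, $m$ is the class of a power of some $z_k$. If it is negative, $m$ is the class of a power of some $z_i/z_j$. Thus, for some $n\geq1$,
\begin{equation}
M_0=nM\qquad\text{or}\qquad M_0=n(1-\sigma)M.
\end{equation}

In the first case $\Gamma_0=\Lambda_n$. In the second, $\Gamma_0$ contains $\Lambda_n$ with index three and acts on $(z_1^n,z_2^n,z_3^n)$ by scalars. The group $\Gamma/\Lambda_n$ acts faithfully on the span of these three monomials, so in both cases $\Gamma_0/\Lambda_n$ is central in it.

Let $\Gamma^+\subset\Gamma$ be the subgroup lying over the even permutations. Then $\Gamma^+/\Lambda_n$ is $\Z_3$ or $\Z_3\times\Z_3$, which we view as a vector space over $\mathbb{F}_3$. An odd element of $\Gamma$ has its square in $\Gamma_0$, so it acts on this space by conjugation as an involution. The involution is trivial on $\Gamma_0/\Lambda_n$ and equals $-1$ on the quotient $\Gamma^+/\Gamma_0$. Its $-1$ eigenspace is therefore a normal subgroup of $\Gamma/\Lambda_n$ of order three, generated by an element over a three-cycle.

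Let $N$ be the preimage of this subgroup in $\Gamma$. After a diagonal change of basis, $N=\Delta(3n^2)$. The group $\Gamma$ sends $a$ to $\pm a$. It also preserves the line spanned by $b$, since this is the $N$-invariant part of the span of the $z_i^n$. Section \ref{sec:normal} now gives a parent.

\subsection{Primitive Groups}

Up to conjugacy there are eight primitive groups \cite{YY}. Three of them, of orders $108$, $216$ and $648$, contain $\Delta(27)$ as a normal subgroup. By (\ref{delta}) with $n=3$, the cubic invariants of $\Delta(27)$ are spanned by $a$ and $b$. This span is preserved by any group normalizing $\Delta(27)$, so section \ref{sec:normal} applies.

The other five are the three groups $N$ in the following table, together with the products of the first two with the scalar group $\Z_3$. In each case $N$ and $-1$ generate a complex reflection group, and that group is generated by three reflections of order two \cite{ST}.
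\begin{equation}
\begin{array}{|c|c|c|c|}\hline
N&\text{reflection group}&\text{degrees }d_1,d_2,d_3&\text{degree of the Jacobian}\\ \hline
A_5&G_{23}&2,\ 6,\ 10&15\\
PSL(2,7)&G_{24}&4,\ 6,\ 14&21\\
3.A_6&G_{27}&6,\ 12,\ 30&45\\ \hline
\end{array}
\end{equation}

The invariants of $N$ are generated by the basic invariants $I_1,I_2,I_3$ of the reflection group and by their Jacobian. The single relation says that the square of the Jacobian is the discriminant, a polynomial in the $I_k$. For an irreducible reflection group of rank $r$ generated by $r$ reflections, the discriminant has degree $r$ in the highest basic invariant, with non-zero constant leading coefficient \cite{Bessis}.

The relation is therefore a cubic in $I_3$, and it takes the form (\ref{Nform}) with $(s,t)=(I_1,I_2)$. Scalar matrices act diagonally on $I_1$ and $I_2$. So section \ref{sec:normal} applies both to $N$ and to its product with $\Z_3$. This completes the proof of (A).

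\section{Illustrative Examples}\label{sec:examples}

\subsection{An Icosahedral Orbifold}

Let $\Gamma$ be the product of the binary icosahedral group in $SU(2)$ with the group $\Z_{31}$ acting with weights $(1,1,-2)$. Write $F_{12},F_{20},F_{30}$ for the icosahedral invariants in $z_1,z_2$. The $\C^*$ weights of $\Gamma$-invariant polynomials are multiples of $62$, and we can take
\begin{equation}
u_0=F_{12}F_{20}F_{30},\qquad v_0=z_3^{31}.
\end{equation}

The base is the $E_8$ singularity, and $h=F_{12}F_{20}F_{30}(s,t)$. Its zero set consists of three curves, one through each end of the Dynkin diagram. Solving (\ref{balance}) with $k_i=3$ at the three ends gives the chain
\begin{equation}
[\su(3)]\ \overset{\su(21)}{2},\overset{\su(39)}{2},\overset{\su(57)}{2},\overset{\su(75)}{2},\overset{\su(93)}{2},\overset{\su(63)}{2},\overset{\su(33)}{2}\ [\su(3)].
\end{equation}
One further $-2$ curve meets the $\su(93)$ node. It carries $\su(48)$ and the third $\su(3)$ flavor algebra.

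The orbifold has $279$ conjugacy classes and flavor rank $8$, so it has rank $135$ by the McKay correspondence (see \cite{TW}). The parent has rank $429$ on the circle. Many strings are thus integrated out in this flow.

\subsection{The Group of Order 21}

Let $\Gamma=\Z_7\rtimes\Z_3$, where $\Z_7$ acts with weights $(1,2,4)$. The module $M_0$ is generated by $X_1=z_1z_2^3$, so $d=4$. The coordinates on the base are
\begin{equation}
a=z_1z_2z_3,\qquad b=z_1z_2^3+z_2z_3^3+z_3z_1^3.
\end{equation}
The parent is the Weierstrass model of $\C^3/\Delta(48)$, whose 6D theory is studied in \cite{TW}. Both orbifolds have rank one, so the flow between them is a mass deformation.

\subsection{Trinions and Tetraons}

The infinite families constructed in \cite{Trinions} are the hypersurfaces
\begin{equation}\label{trinion}
\eta^2=Q\,\xi^2+Q^{k-1},\qquad k\geq4,
\end{equation}
where $Q(\alpha,\beta)$ is a polynomial for which $w^2=Q$ is a du Val singularity. Setting $\eta=w\zeta$ exhibits (\ref{trinion}) as the quotient of
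\begin{equation}
w^2=Q,\qquad(\zeta+\xi)(\zeta-\xi)=w^{2k-4}
\end{equation}
by the involution $(w,\zeta)\mapsto(-w,-\zeta)$. This involution inverts the $\C^*$ that scales the two factors oppositely, so (B) applies.

Here one can give a smaller parent than the general construction provides. Start from $y^2=x^3+x^2+w^{2k-4}$ over the du Val surface, which is canonical for the same reason as (\ref{tate}). The Jacobian $j$ in (\ref{rescale}) is a unit multiple of $w$, so section \ref{sec:reflections} gives the 6D model
\begin{equation}
y^2=x^3+Qx^2+Q^{k+1}.
\end{equation}
It has a smooth base, and an $I^*_{k-2}$ fiber over each branch of $Q=0$.

Blow up the ideal $(x,y,Q)$ and pass to the chart $x=Q\xi$, $y=Q\eta$. The equation becomes
\begin{equation}
\eta^2=Q\,\xi^2(1+\xi)+Q^{k-1},
\end{equation}
and $\Omega$ becomes its volume form $d\alpha\wedge d\beta\wedge d\xi/\eta$. Near the origin we recover (\ref{trinion}) by absorbing $\sqrt{1+\xi}$ into $\xi$.

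\subsection{Orbifolds of the Conifold}

The untwisted orbifolds of the conifold studied in \cite{DMS} are its quotients by finite subgroups of $SO(4)=(SU(2)\times SU(2))/\Z_2$. Such a group projects to $SO(3)$ in two ways. If either image is cyclic or dihedral, the group normalizes a maximal torus of the corresponding $SU(2)$, and (B) gives a parent. In the remaining cases both images are tetrahedral, octahedral or icosahedral, and there are only finitely many such groups up to conjugacy.

\section{Conclusions}\label{sec:conc}

We have shown that every orbifold $\C^3/\Gamma$ lies on a crepant partial resolution of a 6D model, although direct reduction alone misses most isolated orbifolds of large prime order. For reducible groups the parent is an ADE quiver of special unitary algebras. For irreducible groups it is built from the invariants of $\Delta(3n^2)$ or of one of three reflection groups. The same criterion gives parents to all singularities with a volume-preserving $\C^*$ action, and to their quotients by finite groups normalizing it.

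We have made no attempt to minimize the rank of the parent. It would be interesting to find the smallest number of strings that must be integrated out to reach a given orbifold. The reducible groups with icosahedral image and large center are a natural test, since our construction is far from economical there.

Our arguments also leave untouched the finitely many untwisted conifold orbifolds with two polyhedral projections. For these, the criterion of section \ref{sec:crit} shows that a parent would follow from finding four invariant functions that satisfy a canonical Weierstrass equation, generate the function field, and reproduce the volume form.

\appendix

\section{Completing a Partial Resolution}\label{app}

In this Appendix we prove the statement used in section \ref{sec:crit}.

\begin{quote}
\emph{Let $W$ be a 6D model and $V\to W$ a projective bimeromorphic morphism. Let $V^\circ\subset V$ be an open set on which $V$ is normal and $\Omega$ pulls back to a volume form. After shrinking the base, $V^\circ$ is an open subset of a normal threefold $W'$ that is projective, bimeromorphic and crepant over $W$.}
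\end{quote}

The argument is a standard use of the following theorem. Let $\mu:\widetilde V\to W$ be a projective bimeromorphic morphism, and let $(\widetilde V,\Theta)$ be a Kawamata log terminal pair with rational coefficients. Then the algebra
\begin{equation}\label{ring}
\bigoplus_{m\geq0}\mu_*\mathcal{O}\big(\lfloor m(K_{\widetilde V}+\Theta)\rfloor\big)
\end{equation}
is locally finitely generated over $\mathcal{O}_W$. This is proved in \cite{BCHM} for algebraic varieties and in \cite{Fujino,DHP} for analytic spaces.

The relative Proj of (\ref{ring}) is the log canonical model $W'$ of the pair over $W$, and it is normal and projective over $W$. Every prime divisor on $W'$ is the image of one on $\widetilde V$. Moreover, a prime divisor that lies in the fixed part of $m(K_{\widetilde V}+\Theta)$ over $W$, for all sufficiently divisible $m$, is contracted in $W'$ \cite{KM}.

Take a projective resolution $\rho:\widetilde V\to V$, and let $\mu$ be the composite map to $W$. Since $W$ is canonical, the divisor $E$ of $\mu^*\Omega$ is effective and $\mu$-exceptional, and it represents $K_{\widetilde V}$. After shrinking the base, $E$ has finitely many components.

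Let $A_V$ be a general divisor on $V$ that is very ample over the base, and put $A=\rho^*A_V$. By Bertini's theorem $A$ is smooth. So $(\widetilde V,\epsilon A)$ is Kawamata log terminal for every rational $\epsilon$ with $0<\epsilon<1$. Let $W'$ be its log canonical model over $W$. Below, $m$ is always sufficiently divisible.

\paragraph{The open set $V^\circ$ survives.}
Over $V^\circ$ the divisor $E$ is $\rho$-exceptional, because $\Omega$ is a volume form there. Every section of $m(E+\epsilon A)$ therefore restricts on $V^\circ$ to a holomorphic section of $m\epsilon A_V$. Conversely, since $E$ is effective, every section of $m\epsilon A_V$ over an open subset of $W$ gives a section of $m(E+\epsilon A)$. These last sections already embed $V$ over $W$. Hence the map $V^\circ\to W'$ is holomorphic and is an embedding. Its image is open, because $W'$ is a normal threefold.

\paragraph{The divisor $E$ is contracted for small $\epsilon$.}
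Let $D$ be a component of $E$, and let $U\subset W$ be a small neighborhood of a point of $\mu(D)$. Since $\mu$ is bimeromorphic, there is a non-zero holomorphic function $\kappa$ on $U$ with $\operatorname{div}(\mu^*\kappa)\geq A$ over $U$. This function does not depend on $\epsilon$ or $m$.

A section of $m(E+\epsilon A)$ over $U$ is a meromorphic function $\phi$ with
\begin{equation}
\operatorname{div}\phi+mE+m\epsilon A\geq0.
\end{equation}
The function $\phi\,\kappa^{m\epsilon}$ can have poles only along $E$. As $E$ is exceptional and $W$ is normal, this function is holomorphic. Thus $\ord_D\phi\geq-m\epsilon\ord_D\kappa$, and the section vanishes along $D$ to order at least
\begin{equation}
m\,(\ord_DE-\epsilon\ord_D\kappa).
\end{equation}
This is positive for small $\epsilon$. The same bound holds over every smaller open set, so $D$ lies in the fixed part and is contracted. One value of $\epsilon$ works for all of the finitely many components of $E$.

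For this value of $\epsilon$, every prime divisor of $W'$ comes from a divisor of $\widetilde V$ that is not a component of $E$. So $\Omega$ has no zeros or poles on $W'$. The morphism $W'\to W$ is therefore crepant, which completes the proof.

\end{document}
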